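\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathsf{e}}
\newcommand{\I}{\mathsf{i}}
\newcommand{\R}{\Rightarrow}
\newcommand{\Rs}{\Rightarrow^{*}}
\newcommand{\Rp}{\Rightarrow^{+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\cdots}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\title{All the Local Tests for Modular Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Accattoli, Faggian and Guerrieri proved that the union of two factorizing rewrite relations factorizes if two local conditions, the linear swaps, hold. We determine all the conditions that can take the place of the linear swaps.

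A local test prescribes, for each of the two kinds of peak between the modules, a non-empty set of shapes with which the peak may be closed. We prove that a test with factorized shapes guarantees factorization of the union if and only if it falls, up to symmetry, in one of eleven explicit families. Tests with arbitrary shapes reduce to these. In particular, exactly six maximal tests treat the two modules alike, and the linear swaps have a greatest sound weakening.

For any finite number of modules, we characterize when linear swaps may also produce steps of other modules. For general tests and an unbounded number of modules, we show that soundness is undecidable.
\end{abstract}

\section{Introduction}

A calculus is usually assembled from several reduction rules, and one would like its theory to be assembled in the same way. For confluence there is a standard recipe: prove that each rule is confluent, check a local diagram for each pair of rules, and apply the Hindley--Rosen lemma \cite{Hindley,Barendregt}. This paper is about the corresponding recipe for factorization, and about how far its local diagrams can be relaxed.

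\paragraph{Factorization.} Suppose that the steps of a rewrite relation are divided into essential and inessential ones. The relation \emph{factorizes} if each rewrite sequence can be replaced by one, with the same endpoints, in which the essential steps come first. The classical instance is $\beta$-reduction, with head steps as the essential ones \cite{Barendregt}.

\paragraph{Linear Swaps.} Let $\alpha$ and $\gamma$ be two factorizing relations, the \emph{modules}. Write $a$ and $A$ for the essential and inessential steps of $\alpha$, and $b$ and $B$ for those of $\gamma$. The modular factorization theorem of Accattoli, Faggian and Guerrieri \cite[Theorem 3.4]{AFG} says that $\alpha\cup\gamma$ factorizes provided that
\begin{equation}\tag{\textbf{Linear Swaps}}
Ab\subseteq b\,\alpha^*\qquad\text{and}\qquad Ba\subseteq a\,\gamma^*.
\end{equation}
Its authors point out that the condition is only sufficient, and call for further techniques. This leads to a precise question. \emph{For which sets of shapes $L$ and $M$ do the inclusions $Ab\subseteq L$ and $Ba\subseteq M$ guarantee that a union of two factorizing modules factorizes?} We call such a pair $(L,M)$ a \emph{sound test}.

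\paragraph{Contributions of this Paper.} We answer this question. Theorem~\ref{thm:main} lists the sound tests whose shapes are themselves factorized, and Proposition~\ref{prop:general} reduces all other tests to these. No finiteness or regularity of $L$ and $M$ is assumed. The theorem of \cite{AFG} is an instance of the first of the eleven rows of the list. Here are three consequences.
\begin{itemize}
\item Exactly six maximal sound tests treat the modules alike. Four of them allow closing sequences that switch between the modules arbitrarily often.
\item If one linear swap is kept, there are exactly four maximal conditions for the other peak. This is the situation in extensions of the $\lambda$-calculus.
\item If both linear swaps must remain admissible, the only possible gain is that the essential step may be erased.
\end{itemize}
The main work is to refute every test outside the list. For this we turn soundness into a well-foundedness property of words (Theorem~\ref{thm:spiral}). A short computation on words then yields a counterexample, and factorization of its modules is automatic.

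\paragraph{Further Results: Many Modules.} With more than two modules, a swap may produce steps of a third one. We give an exact criterion for linear swaps with such side effects (Theorem~\ref{thm:side}). We also show that no effective classification can cover all numbers of modules (Theorem~\ref{thm:undec}).

\paragraph{A Remark on Scope.} Our characterization concerns tests. A particular system may factorize without passing a sound test. We also require $L$ and $M$ to be non-empty, so conditions that forbid a peak altogether are not classified.

\paragraph{Related Work.} The linear swap originates in Accattoli's work on explicit substitutions \cite{Accattoli}, recently used in \cite{AGK}. The termination-free theorem of \cite{AFG} is applied in \cite{FG,FGLT}. Van Oostrom \cite{vO20} studies commutation under swapping and reversing of relations, and relates factorization to his decreasing diagrams \cite{vO94}. We use the same two symmetries. We claim little novelty for the soundness of rows 1 and 2 of our list, which follows from the argument of \cite{AFG} together with Hindley's strong commutation \cite{Hindley}. The contribution is the complete list.

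Decreasing diagrams are now known to be complete for confluence \cite{EIR}; see \cite{EKO} for commutation. Those results concern a labeling chosen for a given system, whereas a test is fixed in advance and must work for all systems. Rewriting peaks into their closing words is the familiar process of diagram tiling \cite{KOV}, or subword reversing \cite{Dehornoy}. The extra difficulty here is that factorization of the modules is a global hypothesis, which comes with no tiles.

\section{Preliminaries}

\paragraph{Basics.} A \emph{system} is a set with four binary relations $a,b,A,B$. We also view these as the letters of an alphabet $\Sigma$. The \emph{shape} of a path is the word of its steps. A word denotes the composition of its letters, and a language denotes the union of its words. We use regular expressions, with $\eps$ for the empty word, $x^=$ for $\eps+x$, and $x^{\le k}$ for $\eps+x+\dots+x^k$. We set
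\[
\E=a+b,\qquad \I=A+B,\qquad \alpha=a+A,\qquad \gamma=b+B .
\]
Throughout, $u$ ranges over $\E^*$ and $U$ over $\I^*$. A letter \emph{occurs in} a language if it occurs in one of its words.

\paragraph{Factorization.} A \emph{peak} is a factor in $\I\E$. The peaks $Aa$ and $Bb$ are \emph{pure}, and the peaks $Ab$ and $Ba$ are \emph{mixed}. A word is \emph{clean} if it has no pure peak, and \emph{factorized} if it has no peak, that is, if it lies in $\E^*\I^*$.

A system is \emph{modular} if $\alpha^*\subseteq a^*A^*$ and $\gamma^*\subseteq b^*B^*$ hold as inclusions of relations. It \emph{factorizes} if $\Sigma^*\subseteq\E^*\I^*$. We use the following standard fact \cite[Lemma 2.2]{AFG}.

\begin{lemma}[Semi-local postponement]\label{l:semi}
A system factorizes if $\I\,\E^*\subseteq\E^*\I^*$, and also if $\I^*\E\subseteq\E^*\I^*$.
\end{lemma}

\paragraph{Tests.} A \emph{test} is a pair $(L,M)$ of non-empty languages over $\Sigma$. It is \emph{factorized} if all its words are. A system \emph{passes} the test if
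\begin{equation}\tag{\textbf{Test}}
Ab\subseteq L\qquad\text{and}\qquad Ba\subseteq M .
\end{equation}
The test is \emph{sound} if every modular system that passes it factorizes. It is \emph{covered} by $(L',M')$ if $L\subseteq L'$ and $M\subseteq M'$ as languages. A test covered by a sound test is sound. For modular systems, the linear swaps amount to the factorized test $(ba^*A^*,\,ab^*B^*)$.

\paragraph{Symmetries.} Let $\sigma$ exchange $a$ with $b$ and $A$ with $B$. Let $\delta$ reverse a word and exchange $A$ with $b$ and $a$ with $B$. Thus $\sigma$ exchanges the two mixed peaks, and $\delta$ fixes both. They act on tests by
\[
\sigma(L,M)=(\sigma M,\sigma L),\qquad \delta(L,M)=(\delta L,\delta M).
\]
Both preserve soundness: rename the relations of a system and, for $\delta$, take their converses. \emph{Up to symmetry} means up to $\sigma$, $\delta$ and $\sigma\delta$.

\section{Classifying the Sound Tests}

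\paragraph{Issues.} Small changes to a linear swap can destroy soundness, even when no step is duplicated.

\begin{example}[An unsound swap]
On $\{0,1,2,3\}$ let $A=\{(0,1),(1,2)\}$, $a=\{(1,2)\}$, $b=\{(2,3)\}$ and $B=\emptyset$. This system is modular and satisfies $Ab\subseteq ab$, but no factorized path leads from $0$ to $3$. So $ab$ belongs to the first language of no sound test. In contrast, $bab$ and $babB$ can be allowed, by row 7 below.
\end{example}

\begin{theorem}[Modular factorization, exactly]\label{thm:main}
A factorized test is sound if and only if, up to symmetry, it is covered by one of the following tests, where $k\ge1$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|l|l}
 & L\quad(\text{closing }Ab) & M\quad(\text{closing }Ba)\\ \hline
1 & b^=a^*A^* & a^=b^*B^*\\
2 & b^=a^*A^* & a^*B^=\\
3 & b+a^*A^* & a^*A^*B^=\\ \hline
4 & b\,\E^*B^* & a^=b^*B^*\\
5 & b\,\E^*B^* & a^*B^=\\
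6 & b\,\E^*B^* & a\,\E^*\\
7 & (ba)^*bB^= & (ab)^*aA^=\\ \hline
8 & B+ba^* & b+B\\
9 & B^++ba^*+ba^*b^*B^+ & b^*B^+\\
10 & B^kB^*+ba^{\le k}b^*B^kB^*+\{ba^hB^j\mid 0\le h\le j<k\} & B^*+b^*B^{k-1}B^*\\
11 & B^k+(ba^k)^*\,b\,\{a^jB^j\mid 0\le j\le k\} & \eps
\end{array}
\]
\end{theorem}

The two directions are proved in Sections~\ref{sec:sound} and~\ref{sec:complete}. The list becomes much shorter under natural requirements.

\begin{corollary}[Three special cases]\label{cor:special}
Let $(L,M)$ be a factorized test.
\begin{enumerate}
\item \emph{Symmetric tests.} If $M=\sigma L$, the test is sound if and only if $L$ is contained in one of
\[
b^=a^*A^*,\quad b^*B^*A^=,\quad b\,\E^*,\quad \I^*A,\quad (ba)^*bB^=,\quad a^=A(BA)^* .
\]
\item \emph{One linear swap.} If $M=ab^*B^*$, the test is sound if and only if $L$ is contained in one of
\[
b^=a^*A^*,\quad b^*A^=,\quad A+b^*B^*,\quad b\,\E^*B^* .
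\]
\item \emph{Tests that accept plain permutations.} If $bA\in L$ and $aB\in M$, the test is sound if and only if it is covered, up to symmetry, by row 1 or row 2. Row 1 is the greatest sound factorized test that covers the linear swaps.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $(P,Q)$ range over the rows.
\begin{enumerate}
\item The condition is that $L$ or $\delta L$ lies in some $P\cap\sigma Q$. This intersection is $b^=a^*A^*$ for row 1 and a subset of it for rows 2--4. It is $b\E^*$ for row 6 and a subset of it for row 5. It is $(ba)^*bB^=$ for row 7, and empty for rows 8--11.
\item The image of a row under the identity, $\sigma$, $\delta$ or $\sigma\delta$ admits $M$ exactly when, respectively, $Q\supseteq ab^*B^*$ (rows 1, 4), $P\supseteq ba^*A^*$ (rows 1, 2), $Q\supseteq a^*A^*B$ (row 3), or $P\supseteq b^*B^*A$ (no row).
\item The hypothesis is invariant under symmetry, and only rows 1 and 2 have $bA\in P$. Among their images, only row 1 itself covers both linear swaps.\qedhere
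\end{enumerate}
\end{proof}

Point 2 applies to the $\lambda$-calculus. Let $\alpha$ be $\beta$-reduction, let $\gamma$ be the contextual closure of a rule that is stable under substitution, and take head steps as essential. Then $Ba\subseteq a\gamma^*$ always holds \cite[Lemma 4.4]{AFG}. So the union has head factorization as soon as $\gamma$ has it and $Ab$ is included in one of the four languages.

\begin{corollary}[Decidability]
Soundness is decidable for factorized tests given by context-free grammars.
\end{corollary}

\begin{proof}
Each row is regular, and inclusion of a context-free language in a regular one is decidable. It remains to bound $k$, for each of the four images $(L,M)$ of the test. If $L$ has no word in $B^+$, row 4 makes rows 10 and 11 redundant. If $B^l\in L$, only $k\le l$ is possible.
\end{proof}

\section{Soundness as a Property of Words}\label{sec:words}

\paragraph{Rewriting Shapes.} A test $(L,M)$ defines a string rewriting relation $\R$ on $\Sigma^*$, with the rules
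\[
Ab\R w\ \ (w\in L),\quad\ Ba\R w\ \ (w\in M),\quad\ Aa\R w\ \ (w\in a^*A^*),\quad\ Bb\R w\ \ (w\in b^*B^*).
\]
A step is pure or mixed according to its peak. Dots stand for an unspecified word. For instance, $z\Rs\dd z'$ says that $z$ rewrites to a word with suffix $z'$. We write $z\rhd z'$ for $z\Rp\dd z'\dd$. The relation $\rhd$ is transitive.

We constantly use the following observation and its $\sigma$-image: \emph{a word of $A\alpha^*a$ rewrites to every word of $a^*A^*$}. Indeed, the rules $Aa\R A$ and $Aa\R a$ shorten it to $Aa$.

\begin{lemma}[Cleaning]\label{l:clean}
In a modular system, a path of shape $z$ can be replaced by a path with the same endpoints and a clean shape $z'$, where $z\Rs z'$ by pure steps.
\end{lemma}

\begin{proof}
Take a maximal one-module factor with a peak, say $a^pyA^q$ with $y\in A\alpha^*a$, and factorize the subpath of shape $y$. By the observation, the new shape is a reduct of the old one. Either the number of maximal one-module factors drops, or it stays the same and fewer of them have a peak. So the process ends.
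\end{proof}

\paragraph{Spirals.} Termination of $\R$ is too much to ask, since $AAa\R Aaa\R AAa$ for every test. The right notion is the following. A \emph{spiral} is an infinite sequence $z_0\rhd z_1\rhd\cdots$ of \emph{clean} words.

\begin{theorem}[Spiral criterion]\label{thm:spiral}
A test is sound if and only if it has no spiral.
\end{theorem}

\begin{proof}
Suppose that there is no spiral, and take a path in a modular system that passes the test. Alternately clean it and close one of its mixed peaks. An endless run would give a spiral, so we reach a factorized path.

Conversely, take a spiral. Keeping the discarded prefixes and suffixes, it gives an infinite derivation $D$ from $z_0$. We build a counterexample from $D$.

\emph{The system.} Give a fresh \emph{name} to each letter of $z_0$ and to each letter in the right-hand side of each step of $D$. A name has a shape in $\Sigma$ and a time of birth. Add four default names, one of each shape, born at time $0$. For each pair of names $Xy$ whose shape is a peak, define one rule $Xy\to\theta(X,y)$ as follows.
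\begin{itemize}
\item If $D$ contracts $Xy$, which happens at most once, $\theta(X,y)$ is the named result.
\item Otherwise, if the peak is pure, $\theta(X,y)=\eps$.
\item Otherwise, $\theta(X,y)$ is a fixed word of $L$ or $M$, as appropriate, in default names.
\end{itemize}
Let $T$ be this string rewriting system, and consider the monoid that it presents. For $c\in\Sigma$, put a $c$-step from each element $t$ to $tx$, for every name $x$ of shape $c$. The resulting system passes the test by construction.

\emph{It does not factorize.} Left-hand sides of $T$ do not overlap, so two distinct one-step reducts of a word have a common one-step reduct. A relation with this property is confluent, and none of its elements has both a normal form and an infinite derivation \cite{Newman}. The normal forms of $T$ are the words of factorized shape. Hence the named word $z_0$ equals no such word in the monoid, and no factorized path leads from the unit to $z_0$.

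\emph{It is modular.} It suffices to show that $T$ terminates on words whose names all belong to one module, say $\alpha$. Let $F_0$ be the finite set of names of such a word. Let $F$ be the least superset of $F_0$ that contains the names in $\theta(X,y)$ whenever $X,y\in F$. Call a step of $D$ an \emph{$F$-step} if both contracted names are in $F$. Such steps are pure. We claim that there are finitely many of them.

Follow $D$, now discarding the prefix and the suffix each time some $z_n$ is reached. Once all names of $F_0$ are born, only $F$-steps create names of $F$. From then on, consider the maximal factors of the current word that consist of names of $F$, and call them \emph{runs}. An $F$-step acts inside a run. Any other step, and any discarding, can only shorten runs at their ends, delete runs, or merge runs. So the number of runs never increases, and after some time no runs merge. Take a later $z_n$. It is clean, so no run contains a peak. Shortening a run creates no peak in it, so no further $F$-step occurs. This proves the claim.

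Therefore $F$ is finite. On words over $F$, each rule replaces two names by finitely many names of $F$ born strictly later than both. The multiset ordering gives termination.
\end{proof}

Neither proof depends on the number of modules. Both apply to any finite family, with one non-empty language for each mixed peak.

\begin{corollary}[Normalization]\label{cor:norm}
Let $(L,M)$ be sound, $w\in L$ and $w'\in M$. Every word rewrites to a factorized word by the rules $Ab\R w$, $Ba\R w'$, $Aa\R aA$ and $Bb\R bB$.
\end{corollary}

\begin{proof}
The two pure rules terminate. Giving them priority, an infinite derivation would be a spiral.
\end{proof}

\paragraph{Arbitrary Shapes.} For any test, let $L^\circ$ and $M^\circ$ be the sets of factorized reducts of $Ab$ and of $Ba$.

\begin{proposition}[Reduction to factorized tests]\label{prop:general}
A test $(L,M)$ is sound if and only if neither $Ab\rhd Ab$ nor $Ba\rhd Ba$ holds, $L^\circ$ and $M^\circ$ are non-empty, and $(L^\circ,M^\circ)$ is sound.
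\end{proposition}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:spiral} and Corollary~\ref{cor:norm}, because a spiral for $(L^\circ,M^\circ)$ is one for $(L,M)$.

Conversely, assume them. We cannot have both $Ab\rhd Ba$ and $Ba\rhd Ab$. By symmetry, assume that no word reached from $Ba$ in one or more steps has a mixed peak. Take a modular system that passes $(L,M)$. Closing a peak $Ba$ and cleaning the result shows that $Ba\subseteq M^\circ$. Now close a peak $Ab$, and then alternately clean the path and close a peak $Ba$ using $M^\circ$. No peak $Ab$ ever appears, and an endless run would be a spiral for $(L^\circ,M^\circ)$. So $Ab\subseteq L^\circ$. The system thus passes $(L^\circ,M^\circ)$, and factorizes.
\end{proof}

\section{The Listed Tests Are Sound}\label{sec:sound}

Fix a modular system that passes the row under consideration. In each case we establish a hypothesis of Lemma~\ref{l:semi}.

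\paragraph{Rows 1, 2 and 4--6: Moving Blocks.} As in \cite{AFG}, we treat $A^*$ and $B^*$ as single steps. By modularity, it suffices to show that $A^*b$ and $B^*a$ are included in $\E^*(A^*+B^*)$. Indeed, induction then gives $(A^*+B^*)\E^*\subseteq\E^*(A^*+B^*)$.
\begin{itemize}
\item If $Ab\subseteq b^=a^*A^*$, induction gives $A^*b\subseteq b^=\alpha^*\subseteq\E^*A^*$. Likewise $Ba\subseteq a^=b^*B^*$ gives $B^*a\subseteq\E^*B^*$.
\item If $Ba\subseteq a^*B^=$, then $Ba^*\subseteq a^*B^=$, and so $B^*a\subseteq a^*B^*$.
\item If $Ba\subseteq a\E^*$, then $B^*a\subseteq a\E^*$.
\end{itemize}
This settles rows 1 and 2. In rows 4--6 it gives $B^*\E\subseteq\E^*B^*$, and hence $(\E+B)^*\subseteq\E^*B^*$. Therefore $A^*b\subseteq b(\E+B)^*\subseteq\E^*B^*$.

\paragraph{Row 3: Counting the $B$-Steps.} By induction, $A^*b\subseteq b+\alpha^*$ and $Ba^*\subseteq\alpha^*B^=\subseteq a^*A^*B^=$. By the second inclusion, a path with shape in $U\alpha^*$ can be replaced by one of shape $a^pU'$, where $U'$ has no more $B$'s than $U$. In particular $\I^*a\subseteq\E^*\I^*$.

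We prove $Ub^m\subseteq\E^*\I^*$ by induction on the number of $B$'s in $U$, and then on $m$. The cases $U=\eps$ and $m=0$ are trivial. If $U=U_1B$, then $Ub^m\subseteq U_1b^*B^*$, and $U_1$ has fewer $B$'s. Otherwise $U=U_1A^n$, where $U_1$ is empty or ends with $B$, and
\[
Ub^m\ \subseteq\ U_1b^m+U_1\alpha^*b^{m-1}.
\]
The first summand falls under the cases just treated. The second reduces to shapes $a^pU'b^{m-1}$ with no more $B$'s than $U$, and the induction hypothesis applies.

\paragraph{Row 7: Counting the Long Blocks.} A \emph{long block} of $u$ is a maximal factor $c^m$, with $c$ a letter and $m\ge2$. Let $E^c_d$ be the set of words of $\E^+$ that begin with $c$ and have at most $d$ long blocks. We prove
\[
A\,E^b_d\subseteq E^b_d\,\I^*\qquad\text{and}\qquad B\,E^a_d\subseteq E^a_d\,\I^*
\]
together, by induction on $d$ and then on the length of the word. By symmetry, consider $b^mu\in E_d^b$, where $u$ is empty or begins with $a$.

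If $m=1$, then $Abu\subseteq(ba)^*bB^=u$. Apply the inner hypothesis to $Bu$ if $u\neq\eps$, and note that the prefix in $(ba)^*b$ adds no long block. If $m\ge2$, then $Ab^mu\subseteq(ba)^*b^+B^*u$, and $u$ has at most $d-1$ long blocks. Apply the outer hypothesis once for each $B$ if $u\ne\eps$, and note that the prefix adds at most one long block.

Iterating gives $A^*b\E^*\subseteq\E^*\I^*$. Since $Aa^*\subseteq a^*A^*$, we get $A\E^*\subseteq\E^*\I^*$. The same holds for $B$.

\paragraph{Rows 8--11: An Invariant.} Here $M\subseteq b^*B^*$. A path without $A$-steps can be factorized by alternately cleaning it and closing a peak $Ba$, because each closing removes an $a$. The final shape is a reduct of the initial one, lies in $\E^*B^*$, and has no more $a$'s. In particular $B^*\E^*\subseteq\E^*B^*$. The next lemma is checked in Appendix~\ref{app}.

\begin{lemma}[Invariant]\label{l:inv}
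For each of rows 8--11 there is a set $\cS\subseteq\eps+b\E^*$ with $b\in\cS$ and the following property: if $bs\in\cS$, $w\in L$ and $ws\Rs uB^n$, then $u\in\cS$.
\end{lemma}

Thus $A(\cS\setminus\{\eps\})\subseteq\cS B^*$ holds in the system. Iterating from $b$, we get for $n\ge1$
\[
A^nb\ \subseteq\ \E^*B^*+A^{\le n-1}B^* .
\]
Now $A^nu\subseteq\E^*\I^*$ follows by induction on the number of $a$'s in $u$, and then on $n$. If $u=au'$, use $A^na\subseteq a^*A^*$. If $u=bu'$, use the displayed inclusion and then factorize the part $B^*u'$, which creates no $a$. Hence $\I\E^*\subseteq\E^*\I^*$.

\section{No Other Test Is Sound}\label{sec:complete}

Throughout this section, $(L,M)$ is a sound factorized test. Call a non-empty set of clean words \emph{recurrent} if each member $z$ satisfies $z\rhd z'$ for some member $z'$. By Theorem~\ref{thm:spiral}, no set is recurrent. The exponent $N$ denotes a positive integer that we may choose freely. We often use that
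\begin{equation}\label{eq:pass}
\text{if a word of $L$ begins with $b$, then $Ub\Rs b\dd$ for every $U$.}
\end{equation}
This follows by applying that word and the rule $Bb\R b$.

\subsection{One Language at a Time}

Call $L$ \emph{tame} if it is contained in $b^=a^*A^*$ or in $b^*B^*A^=$. Call $M$ tame if $\sigma M$ is.

\begin{lemma}[Four classes]\label{l:one}\hfill
\begin{enumerate}
\item No word of $L$ has a prefix in $a^+b$, has a suffix in $AB^+$, or lies in $a^+B^+$.
\item If $L\not\subseteq b\E^*B^*+B^+$, then for every $u$ there is $n$ with $A^nu\Rs\dd A$.
\item Either $L$ is tame, or one of $L$ and $\delta L$ is contained in $b\E^*B^*+B^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A prefix $a^kb$ gives $AAb\R Aa^kb\dd\Rp AAb\dd$. The second case is the $\delta$-image of the first. A word $a^kB^l$ gives $AAbb\R Aa^kB^lb\Rp AAbb$.

(2) By (1), a word of $L$ outside $b\E^*B^*+B^+$ ends with $A$ or lies in $a^*$. In the first case $Ab\R\dd A$. In the second, $AAb\Rp A$. Together with $Aa\R A$, either rule gives the claim with $n=|u|+1$.

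(3) Suppose that neither containment holds. Then we have (2), and also its $\delta$-image: for every $U$ there is $m$ with $Ub^m\Rs b\dd$. We first note that
\begin{equation}\label{eq:forbid}
A^pb^q\Rp u\,a\,b^q\dd\quad\text{is impossible for } p,q\ge1 .
\end{equation}
Otherwise, with $n$ from (2), we would have $A^{n+p}b^q\Rp\dd Aab^q\dd\R\dd A^{n+p}b^q\dd$.

By \eqref{eq:forbid} and its $\delta$-image, no word of $L$ contains $ab$ or $AB$. So $L\subseteq b^*a^*B^*A^*$. Suppose that $L$ is not tame. Then $a$ occurs in $L$ or some word ends with $AA$. Moreover, $B$ occurs in $L$ or some word begins with $bb$. If $a$ occurs, fix a word $u_1aU_1\in L$. There are four combinations.
\begin{itemize}
\item \emph{$AA$ and $bb$.} Then $AAb\R Abb\dd\R\dd AAb\dd$.
\item \emph{$a$ and $bb$.} Then $AAb\R Abb\dd\R u_1aU_1b\dd\Rs u_1ab\dd$ by \eqref{eq:pass}, against \eqref{eq:forbid}.
\item \emph{$AA$ and $B$.} This is the $\delta$-image of the previous case.
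\item \emph{$a$ and $B$.} Take $u_2BU_2\in L$ and $q\ge2$ with $U_2b^{q-1}\Rs b\dd$. Then $Ab^q\Rp u_2Bb\dd\R u_2b^N\dd$. By \eqref{eq:forbid}, $u_2$ does not end with $a$, so $u_2\in b^*$. Thus both $Ab^q$ and $Bb^q$ rewrite to words $b^N\dd$. It follows that
\[
AAb^q\Rp Ab^{q+1}\dd\R u_1aU_1b^q\dd\Rs u_1ab^q\dd,
\]
against \eqref{eq:forbid}.\qedhere
\end{itemize}
\end{proof}

\subsection{Two Tame Languages}

\begin{lemma}[Tame tests]\label{l:tame}
If $L$ and $M$ are tame, the test is covered, up to symmetry, by one of rows 1--3.
\end{lemma}

\begin{proof}
Unless the test is covered by row 1 or its $\delta$-image, we may assume by symmetry that $L\subseteq b^=a^*A^*$ and $M\subseteq a^*A^*B^=$. Suppose that it is not covered by row 2, row 3, or their $\sigma\delta$-images. Then $a$ occurs in $L$, and $L$ has a word $bv$ with $v\neq\eps$. The same is true of the first language of $\sigma\delta(L,M)$.

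We claim that for each $n\ge2$ there is $n'\ge2$ with $BA^nb^3\rhd B^3a^{n'}b$. If $v$ can be chosen to contain $a$, then by \eqref{eq:pass}
\[
BA^nb^3\Rp Bb\,v^nbb\Rp B^3a^{n'}A^mbb\Rs B^3a^{n'}b\dd
\]
for some $n'\ge n$ and $m\ge0$. Otherwise $v=A^j$ with $j\ge1$, and $L$ has a word $a^kA^l$ with $k\ge1$. Then
\[
BA^nb^3\Rp BbA^{nj}bb\Rp B^3A^{nj-1}a^kA^lb\Rp B^3a^2A^lb\Rs B^3a^2b\dd .
\]
The $\sigma\delta$-image of the claim leads from $B^3a^nb$ back to some $BA^{n'}b^3$. So the words $BA^nb^3$ and $B^3a^nb$ with $n\ge2$ form a recurrent set, a contradiction.
\end{proof}

\subsection{A Language That Is Not Tame}

The main tool for the remaining tests is the following lemma. Let $Y=bb+b\Sigma^*bb$. A word of $Y$ rewrites to a clean word of $Y$, by the rules $Aa\R a$ and $Bb\R b$.

\begin{lemma}[No gain]\label{l:gain}
Suppose that $L\subseteq b\E^*B^*+B^+$, and that both $b$ and $B$ occur in $L$.
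\begin{enumerate}
\item Every word $zbb$ rewrites to a word of $a^*Y$.
\item No reduct of $A^nb$ contains $A^{n+1}$. Consequently, none contains $Aa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u_0B^j\in L$ with $j\ge1$. Then $Abb\R u_0B^jb\Rp u_0bbb$, and also $Bbb\R bbb$. Both results lie in $b\Sigma^*bb$.

(1) Rewrite $z$ to a factorized word $uU$, by Corollary~\ref{cor:norm}. By the above and \eqref{eq:pass}, $Ubb$ rewrites to a word of $Y$. Finally, $uY\subseteq a^*Y$.

(2) Suppose that $A^nb\rhd A^{n+1}$. Every word of $A^{n+1}Y$ has a factor $A^nb\,z\,bb$, or rewrites to a word of that form. From there we reach a factor $A^{n+1}z'bb$. By (1) and $Aa\R A$, this rewrites to a word of $A^{n+1}Y$. So the clean words of $A^{n+1}Y$ are recurrent, a contradiction. The last claim follows from $Aa\R A^{n+1}$.
\end{proof}

Suppose now that $L$ or $M$ is not tame. By symmetry and Lemma~\ref{l:one}, we may assume that $L$ is not tame and lies in $b\E^*B^*+B^+$. We then have
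\begin{equation}\label{eq:W}\tag{\textbf{W}}
L\subseteq b\E^*B^*+B^+,\qquad L\not\subseteq ba^*,\qquad w_1=b^paz_1\in L\ \text{ for some $p\ge1$ and $z_1$.}
\end{equation}
The next three lemmas assume \eqref{eq:W}. They are proved in Appendix~\ref{app}.

\begin{lemma}[Closings that contain $A$]\label{l:A}
If $A$ occurs in $M$, then $M\subseteq a\E^*A^*$.
\end{lemma}

\begin{lemma}[Alternation]\label{l:alt}
If $L\subseteq b\E^*B^*$, $M\subseteq a\E^*A^*$, $B$ occurs in $L$, and $A$ occurs in $M$, then row 7 covers the test.
\end{lemma}

\begin{lemma}[Counting]\label{l:count}
If $L$ has a word in $B^+$ and $M\subseteq b^*B^*$, then one of rows 8--11 covers the test.
\end{lemma}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Lemma~\ref{l:tame} we may assume \eqref{eq:W}. Suppose first that $B^l\in L$ for some $l\ge1$. Then
\[
A^3b\R A^2b^pa\dd\R AB^lb^{p-1}a\dd\Rs AB^la\dd .
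\]
If a word of $M$ began with $a$, this would rewrite to $Aa\dd$, against Lemma~\ref{l:gain}. So no word of $M$ begins with $a$, and by Lemma~\ref{l:A} the letter $A$ does not occur in $M$. By the $\sigma$-image of Lemma~\ref{l:one}(1), no word of $M$ has a prefix in $b^+a$. Hence $M\subseteq b^*B^*$, and Lemma~\ref{l:count} applies.

Otherwise $L\subseteq b\E^*B^*$. By the $\sigma$-image of Lemma~\ref{l:one}(3), $M$ is contained in one of
\[
a^=b^*B^*,\qquad a^*A^*B^=,\qquad a\E^*A^*+A^+,\qquad b^*\I^*B+b^+ .
\]
If $A$ does not occur in $M$, these cases are covered by rows 4, 5, 6 and 4, respectively. If $A$ occurs in $M$, then $M\subseteq a\E^*A^*$ by Lemma~\ref{l:A}. In that case, either $B$ does not occur in $L$ and the $\sigma$-image of row 6 covers the test, or Lemma~\ref{l:alt} applies.
\end{proof}

\section{Further Results: More Than Two Modules}

Let $J$ be a finite set of modules, where module $j$ has essential steps $e_j$ and inessential steps $i_j$. A test now gives a non-empty language for each peak $i_je_k$ with $j\ne k$. For $X\subseteq J$, let $e_X$ and $i_X$ be the unions over $X$. A word \emph{over $X$} is a word of $(e_X+i_X)^*$.

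\paragraph{Swaps with Side Effects.} For $j\neq k$, fix a set $S(j,k)\subseteq J$ that contains $j$, and consider the test
\begin{equation}\label{eq:side}\tag{\textbf{Side Effects}}
i_j\,e_k\ \subseteq\ e_k^=\,(e_{S(j,k)}+i_{S(j,k)})^* .
\end{equation}
For two modules and $S(j,k)=\{j\}$, this is equivalent to row 1.

Call $X\subseteq J$ \emph{closed} if $S(j,k)\subseteq X$ for all distinct $j,k\in X$. For $k\notin X$, let $X\cdot k$ be the least closed set containing $S(j,k)$ for all $j\in X$. Note that $X\subseteq X\cdot k$. A \emph{chain} is a sequence
\[
X_0=\{j\},\qquad X_t=X_{t-1}\cdot k_t\quad\text{with }k_t\notin X_{t-1}\qquad(1\le t\le n).
\]
It is \emph{circular} if $n\ge1$ and $k_1,\dots,k_n\in X_n$.

\begin{theorem}[Modular factorization with side effects]\label{thm:side}
The test \eqref{eq:side} is sound if and only if there is no circular chain.
\end{theorem}

\begin{proof}
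Assume that there is no circular chain. We show by induction on $|Z|$ that the union of the modules in a closed set $Z$ factorizes. Let $|Z|\ge2$, and let $\mathcal X$ consist of the last sets of all chains with $j,k_1,\dots,k_n\in Z$. These are closed subsets of $Z$. They are proper because no chain is circular, so they factorize. Let $X\in\mathcal X$ and $k\in Z$. If $k\in X$, then $i_X^*e_k\subseteq e_X^*i_X^*$. Otherwise $X\cdot k\in\mathcal X$, and
\[
i_X^*e_k\ \subseteq\ e_k^=(e_{X\cdot k}+i_{X\cdot k})^*\ \subseteq\ e_Z^*\,i_{X\cdot k}^* .
\]
Iterating gives $i_je_Z^*\subseteq e_Z^*i_Z^*$ for all $j\in Z$, and Lemma~\ref{l:semi} applies.

Conversely, take a circular chain and set $z_t=i_je_{k_1}\cdots e_{k_t}$. We show that, for $t\ge1$, $z_t\Rp v$ for every non-empty word $v$ over $X_t$. Each letter over $S(l,m)$ is a reduct of $i_le_m$. Undoing the closure, $v$ is therefore a reduct of a non-empty word $c_1\cdots c_p$, where each $c_q$ is a letter over $S(l_q,k_t)$ for some $l_q\in X_{t-1}$. If $t=1$, that word is a one-step reduct of $z_1$. If $t>1$, induction gives $z_t\Rp i_{l_1}\cdots i_{l_p}e_{k_t}$. Now move $e_{k_t}$ to the left, turning each $i_{l_q}$ into $c_q$, and erase it in the last step.

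The word $z_n$ is clean and is itself over $X_n$. So $z_n\rhd z_n$, and Theorem~\ref{thm:spiral} shows that the test is unsound.
\end{proof}

For example, let $0$ be an auxiliary module such as garbage collection. Set $S(j,0)=\{j\}$, and $S(j,k)=\{j,0\}$ for $k\ne0$. The sets of a chain starting at $j$ stay inside $\{j,0\}$. A circular chain would thus have $k_t=0$ for all $t$, but then $X_n=\{j\}$ does not contain $k_1$. So this test is sound.

\paragraph{The Limit of Classification.} We use a theorem of Sakai and Wang \cite{SW}: termination is undecidable for finite string rewriting systems whose rules have two letters on each side.

\begin{theorem}[Undecidability]\label{thm:undec}
Given a finite set of modules and a factorized test with finite languages, it is undecidable whether the test is sound.
\end{theorem}

\begin{proof}
Let $T$ be a system with rules $xy\to x'y'$. For each letter $x$, take an inessential letter $I_x$ and an essential letter $E_x$, together with marked copies $I_x^m,E_x^m$ for $m\in\{\mathsf l,\mathsf r,\mathsf f\}$ (left, right, free). Call these letters \emph{proper}. Put each of them in a module of its own, and call the other letter of that module \emph{stray}.

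Every mixed peak may be closed by $\eps$. A peak obtained from $I_xE_y$ by marking exactly one of its letters, with mark $m$, may also be closed by
\[
I_xI_y^{\mathsf r}\ \text{ if }m\ne\mathsf l,\qquad E_x^{\mathsf l}E_y\ \text{ if }m\neq\mathsf r,\qquad I_{x'}I_{y'}^{\mathsf f}\ \text{ if $xy\to x'y'$ is a rule of $T$}.
\]
The first two kinds of step are \emph{moves}. We show that the test is sound if and only if $T$ terminates.

Suppose that $T$ has an infinite derivation from $x_1\cdots x_n$. Append any letter $x_{n+1}$ and start from $I_{x_1}^{\mathsf f}E_{x_2}\cdots E_{x_{n+1}}$. With a free mark, the unique peak can move to any position and apply a rule of $T$ there, after which the mark is free again. So the derivation can be simulated. Words of proper letters are clean, so this is a spiral.

Suppose that $T$ terminates. Then $\R$ terminates on proper words. Indeed, the $\eps$-steps shorten the word and all other steps preserve its length. Those other steps are moves, which fix the underlying word, or they perform a $T$-step on it. Finally, in a sequence of moves each mark travels in one direction only. Hence, in a modular system passing the test, proper paths factorize into proper paths.

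Let $P$ be the union of the proper inessential steps. We have just seen that $P^*c\subseteq\E^*P^*$ for every proper essential $c$. For a stray essential $c$, each peak in $Pc$ is pure or closed by $\eps$. So $Pc^*\subseteq c^*P^*$, and again $P^*c\subseteq\E^*P^*$. Thus $P\E^*\subseteq\E^*P^*$. For a stray inessential $X$ we have $X^*\E\subseteq\E^*X^*$ for the same reason. So $\I\E^*\subseteq\E^*\I^*$, and the test is sound.
\end{proof}

\section{Conclusions and Discussion}

\paragraph{Summary.} For two factorizing modules, we have determined which shapes of local diagrams lift factorization to the union. A proposed swap condition can be compared with the table. If it is not covered, the proofs produce a spiral, and from it a countable counterexample.

\paragraph{Consequences for Calculi.} In term rewriting, steps at disjoint positions give plain permutations. For tests that accept them, Corollary~\ref{cor:special}(3) leaves only rows 1 and 2 and their images. A technique that goes further must use more than the shapes of the closings and factorization of the two modules. Labels on steps, termination, and a finer decomposition as in Theorem~\ref{thm:side} are examples of such information.

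\appendix
\section{Appendix: Remaining Proofs}\label{app}

\subsection{The Invariants (Lemma~\ref{l:inv})}

\paragraph{Rows 8--10.} Take $\cS=b^*+ba^*b^*$ for rows 8 and 9, and $\cS=b^*+ba^{\le k}b^*$ for row 10. Thus $s=a^mb^q$. Write $w=u_0B^j$, so that all steps take place in $B^ja^mb^q$. If no $a$ of $s$ survives, this part rewrites into $b^*B^*$, and $u\in u_0b^*\subseteq\cS$. Otherwise it has the form $xa^{m'}b^q$ throughout, with $x\in\gamma^*$ and $m'\ge1$, and finally $x\in b^*$.
\begin{itemize}
\item \emph{Row 8.} Either $w\in ba^*$ and no step is possible, or $w=B$ and finally $x=b$. In both cases $u\in\cS$.
\item \emph{Row 9.} If $j\ge1$, then $x$ always ends with $B$, which is impossible. So $w\in ba^*$, and $u\in\cS$.
\item \emph{Row 10.} Let $t$ be the number of $B$'s at the end of $x$. A pure step, or a closing by a word of $B^*$, does not increase $m'-t$. After any other closing, $t\ge k-1\ge m'$. So the inequality $m'\le t$, once true, remains true. It is false at the end, so only words of $B^*$ were used. Hence finally $x=\eps$ and $1\le m'\le m-j\le k-j$. Then $j<k$, so $w=ba^hB^j$ with $h\le j$, and $u=ba^{h+m'}b^q\in\cS$.
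\end{itemize}

\paragraph{Row 11.} Take $\cS=\eps+(ba^k)^*ba^{\le k}b^*$. Either $s=a^ks'$ with $s'\in\cS$, or $s=a^mb^q$ with $m\le k$. If $w=B^k$, we get $u=s'$ or $u\in b^*$, respectively. If $w=(ba^k)^hba^jB^j$, we get $u=(ba^k)^hbs$ or $u\in(ba^k)^hba^{\max(j,m)}b^*$, respectively. All these words are in $\cS$.\qed

\subsection{Closings That Contain $A$ (Lemma~\ref{l:A})}

\paragraph{No word of $M$ has a suffix in $AB^+$.} For any word $z$, Corollary~\ref{cor:norm} and \eqref{eq:pass} show that $zb$ rewrites to a word with a prefix in $a^*b$. Hence, for $n\ge1$,
\[
BA^nbb\Rs BAb\,z\,b\R Bb^pa\,z_1z\,b\Rp BBa^{n'}b\dd
\]
for some $z$ and some $n'\ge1$. Besides soundness, this uses only that a word of $L$ has a prefix in $b^+a$. If a word of $M$ had a suffix in $AB^+$, the $\sigma\delta$-image of this derivation would lead back from $BBa^+b$ to $BA^+bb$. Then $BA^+bb+BBa^+b$ would be recurrent.

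\paragraph{A derived rule.} Suppose that $A$ occurs in $M$ and $M\not\subseteq a\E^*A^*$. By the previous paragraph and the $\sigma$-image of Lemma~\ref{l:one}(1), $M$ has a word $u'A^r$ with $r\ge1$. If $M$ has a word in $A^+$, choose $u'=\eps$. Otherwise the $\sigma$-image of Lemma~\ref{l:one}(2) applies. In both cases $B^nu'\Rs\dd B$ for some $n$. Since $Bb^p\Rp B^{n+1}$, we obtain
\begin{equation}\label{eq:derived}
Bb^pa\Rp\dd BA^r,\qquad\text{and hence}\qquad BAb\Rp\dd BA^rz_1 .
\end{equation}

\paragraph{Case 1: $w_1$ ends with $B$.} Let $by\in Y$. By \eqref{eq:derived}, $BAby\rhd BA^rz_1y$. Either $y$ ends with $bb$, or $y=b$ and we apply $Bb\R bb$ at the end. In both cases we reach a word $BAzbb$. By Lemma~\ref{l:gain}(1) and $Aa\R A$, it rewrites to a word of $BAY$. So the clean words of $BAY$ are recurrent, a contradiction.

\paragraph{Case 2: $w_1=bu_1$ lies in $\E^*$.} We first show that each word of $BA^+\E^*$ rewrites to a word with a suffix in $BA^+$. Absorb the leading $a$'s of its essential part by $Aa\R A$. If a word $BA^sbu$ remains, then
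\[
BA^sbu\Rs BAb\,u_1^{s-1}u\Rp\dd BA^rz_1u_1^{s-1}u ,
\]
which again has a suffix in $BA^+\E^*$. Repeat with that suffix. An endless repetition would be a spiral, so the claim holds.

Since $L\not\subseteq ba^*$, some word of $L$ has two $b$'s or ends with $B$. Accordingly, for $m=1$ or $m=2$, we have $Ab^m\Rp bub^m\dd$ for some $u$. Hence $BA^3b^m\Rp Bb\,u_1u_1u\,b^m\dd$. As $u_1$ contains $a$, this word has a prefix $Bb^pa\,u''a\,b^m$ with $u''\in\E^*$. By \eqref{eq:derived} and the claim,
\[
BA^3b^m\ \rhd\ BA^ru''ab^m\ \Rs\ \dd BA^sab^m\ \Rp\ \dd BA^3b^m
\]
for some $s\ge1$, a contradiction.\qed

\subsection{Alternation (Lemma~\ref{l:alt})}

Choose any $w\in L$ ending with exactly $j\ge1$ letters $B$, and any $w'\in M$ ending with exactly $r\ge1$ letters $A$. To \emph{normalize} a word means to apply Corollary~\ref{cor:norm} with these two words. Normalization never decreases the number of capitals, and it preserves the module of the last letter.

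Let $\cR$ be the set of reducts of words in $A^+b$, and $\cR'$ the set of reducts of words in $B^+a$. By Lemma~\ref{l:gain} and its $\sigma$-image, no word of $\cR$ contains $Aa$, and no word of $\cR'$ contains $Bb$. Also, $Ua\Rs a\dd$ for all $U$, by the $\sigma$-image of \eqref{eq:pass}.

\paragraph{Claim.} \emph{If all words of $\cR$ are clean, then its factorized words lie in $(ba)^*bB^*$, and $A^nb\Rs\dd B^{jn}$ for $n\ge1$. Symmetrically, if all words of $\cR'$ are clean, then its factorized words lie in $(ab)^*aA^*$, and $B^na\Rs\dd A^{rn}$.}

We prove the first statement. No word of $\cR$ contains $aa$ or $bb$. Indeed, if $xccy\in\cR$ with $c\in\{a,b\}$, then $Axccy\in\cR$. Normalizing $Axc$ gives a word that ends with the capital of $c$, and so produces a pure peak.

Only mixed steps occur within $\cR$, and they replace a peak by a word beginning with its essential letter. So a factorized reduct of $A^nb$ has the form $buU$. If $u=\eps$, no $a$ was ever created, hence no $A$ was created, and $U\in B^*$. Otherwise $u$ begins with $a$, and
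\[
A^{2n}b\Rs b\,uU\,uU=buUa\dd .
\]
If $U$ contained $A$, moving this $a$ past the final $B$'s of $U$ would produce $Aa$. So $U\in B^*$. Moving the $a$ past all of $U$ gives $bua\dd$, so $bu$ ends with $b$. Thus $buU\in(ba)^*bB^*$.

Finally, apply $w$ to $A^nb$ a total of $n$ times and normalize. The result has at least $jn$ capitals, all equal to $B$. This proves the claim.

\paragraph{All words of $\cR$ are clean.} Otherwise $A^nb\Rs xBby$ for some $n$. Then
\[
A^{n+1}b\R A^nb^pa\dd\Rs xBb\,yb^{p-1}a\dd .
\]
Normalize $yb^{p-1}$ and move the following $a$ past its capitals. We obtain a factor in $Bb^+a$. Hence $A^{n+1}b\rhd B^Na$ for every $N$. It follows that no word of $\cR'$ contains $Aa$, so all words of $\cR'$ are clean. By the claim, $A^{n+1}b\rhd A^N$ for every $N$, against Lemma~\ref{l:gain}.

\paragraph{Conclusion.} By the claim, $L\subseteq(ba)^*bB^*$, so $w_1$ begins with $ba$. For $n\ge1$ we get
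\[
A^{n+1}b\R A^nba\dd\Rs\dd B^{jn}a\dd .
\]
So each word of $\cR'$ is a factor of a word of $\cR$, and is therefore clean. By the claim, $M\subseteq(ab)^*aA^*$ and $A^3b\rhd A^{2jr}$. Lemma~\ref{l:gain} gives $2jr\le3$, that is, $j=r=1$. Since $w$ and $w'$ were arbitrary, row 7 covers the test.\qed

\subsection{Counting (Lemma~\ref{l:count})}

Call $s\in\E^*$ a \emph{front} if $A^nb\Rs s\dd$ for some $n\ge0$. Prefixes of fronts are fronts. If $bs$ is a front, $w\in L$, and $ws\Rs u\dd$, then $u$ is a front. We call this \emph{applying $w$}. Fix $B^l\in L$.

No front begins with $a$, by Lemma~\ref{l:gain}. No front has a prefix in $bb^+a$ either, since applying $B^l$ and erasing the resulting factor in $B^+b^+$ would give the front $a$. So every front that contains $a$ begins with $ba$.

\paragraph{Case 1: some front has two blocks of $a$'s.} Take a front $ba^kb^qa$ with $k,q\ge1$ and $k$ minimal.

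Suppose that $M$ has a non-empty word. Using that word and $Bb\R bB$, rewrite $B^la^k$ to a factorized word. The result is either $b^ra^{k'}$ with $r\ge1$ and $1\le k'<k$, or a non-empty word of $b^*B^*$. In the first case $b^ra^{k'}b^qa$ is a front, so $r=1$, against minimality. In the second, repeated use of $Bb\R bb$ gives a front in $bb^+a$. Hence $M=\{\eps\}$.

Now apply any word $B^{l'}\in L$ to any front $ba^{k'}b^{q'}a$ with $k',q'\ge1$. If $l'<k'$, we get a front that begins with $a$. The same happens if $l'>k'$, after erasing $B^{l'-k'}b^{q'}$. So $l'=k'$. Then $b^{q'}a$ is a front, and $q'=1$. Therefore $B^k$ is the only word of $L$ in $B^+$. By applying it repeatedly, we see that every front ending with $ba$ lies in $(ba^k)^*ba$.

Finally, apply a word $uB^j\in L$, with $u\in b\E^*$, to the front $ba^kba$. If $j>k$, we can obtain the front $ubba$, which is impossible. So $j\le k$, and $ua^{k-j}ba$ is a front. This forces $u\in(ba^k)^*ba^j$, so row 11 covers the test.

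\paragraph{Case 2: all fronts lie in $b^*+ba^+b^*$.} Let $K\in\{1,2,\dots,\infty\}$ be the supremum of the $m$ such that $ba^m$ is a front. Each $w\in L$ is $B^j$, or $ba^hb^qB^j$ with $h\le K$. Applying $w$ to the front $ba^m$ shows that, whenever $B^ja^m\Rs b^ra^{m'}$ with $m\le K$ and $m'\ge1$,
\begin{equation}\label{eq:survive}
r=1\ \text{ if } w=B^j,\qquad\qquad q=r=0\ \text{ and }\ h+m'\le K\ \text{ if } w=ba^hb^qB^j .
\end{equation}
For $j=0$, this says that the words of $L$ without $B$ lie in $ba^*$, and that they equal $b$ if $K$ is finite. Four subcases remain.
\begin{itemize}
\item \emph{$K=1$.} Row 10 with $k=1$ covers the test.

\item \emph{$M\subseteq b^*B^+$.} Row 9 covers the test.

\item \emph{$K\ge2$ and $b^t\in M$ for some $t\ge1$.} For $j\ge1$ we have $B^ja^2\R B^{j-1}b^ta\Rs b^{j-1+t}a$. By \eqref{eq:survive}, $t=1$, and $B$ is the only word of $L$ that contains $B$. So $L\subseteq B+ba^*$. Since $a$ occurs in $L$, we get $K=\infty$.

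Let $v\in M$. If $v\in b^*$, then $Ba^2\R va$, so $v=b$ by \eqref{eq:survive}. If $v=v'B$, then $Ba^3\R v'Ba^2\R v'ba\Rs b^{|v|}a$, so $v=B$. Thus row 8 covers the test.

\item \emph{$K\ge2$ and $M\cap b^*=\{\eps\}$.} For $j<m$ we have $B^ja^m\Rs a^{m-j}$. By \eqref{eq:survive}, every word $B^j\in L$ has $j\ge K$. In particular $K\le l$ is finite. Taking $m=K$, every word $ba^hb^qB^j\in L$ with $j<K$ has $q=0$ and $h\le j$.

Suppose that $b^tB^s\in M$ with $t\ge1$ and $s\le K-2$. Since $l\ge2$, we have
\[
B^la^K\R B^{l-1}b^tB^sa^{K-1}\Rs B^{l-1}b^ta^{K-1-s}\Rp a^{K-1-s},
\]
against \eqref{eq:survive}. So $M\subseteq B^*+b^*B^{K-1}B^*$, and row 10 with $k=K$ covers the test.\qed
\end{itemize}

\end{document}
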